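\documentclass[twocolumn,aps,pra,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Rb}{\bar R}
\newcommand{\e}{\mathbf e}
\newcommand{\kk}{\mathbf k}
\newcommand{\qq}{\mathbf q}
\newcommand{\rr}{\mathbf r}

\begin{document}
\title{Multipole law for the Fermi surface and chiral pairing in a Rydberg-dressed Fermi gas with anisotropic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the Fermi surface (FS) and the pairing symmetry of a three-dimensional Fermi gas with an attractive, anisotropic soft-core interaction, as produced by dressing $^6$Li atoms with Rydberg $D$ states. Within Hartree-Fock-Bogoliubov theory, every multipole of the weak-coupling FS is an angular average of an elementary function of $k_FR$, where $k_F$ is the Fermi momentum and $R$ the direction-dependent soft-core radius. When $k_FR\gg1$, the FS obeys a capillary law with a surface tension proportional to $1/R$, and all even multipoles enter at the same order. For the unpaired gas we prove this law beyond perturbation theory, up to the coupling at which the Fermi velocity vanishes. We then prove that, at every density, each pairing channel with even azimuthal number $m$ is weaker than the channel $m+1$. The axially symmetric mixture of $p$, $f$, and $h$ waves reported earlier is therefore not the ground state at weak coupling. The ground state breaks time-reversal symmetry, and its condensation energy is exponentially larger.
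\end{abstract}
\maketitle

\textit{Introduction.}
An anisotropic interaction acts on a degenerate Fermi gas in two ways. Its exchange part reshapes the Fermi surface (FS), and its attractive part selects the symmetry of the Cooper pairs. For dipolar forces the FS is close to an ellipsoid~\cite{Miyakawa,Chan,Ronen}, as observed with magnetic atoms~\cite{Aikawa} and recently with polar molecules~\cite{Biswas}. Dipolar forces that attract within a plane have been predicted to produce chiral superfluids~\cite{Liu,Deng}.

Rydberg dressing~\cite{Henkel}, which has been realized with $^6$Li~\cite{Guardado}, adds a length scale to this problem, the soft-core radius $\Rb$. Pairing by an isotropic dressed attraction was studied numerically in Ref.~\cite{Xiong}. Zhou \textit{et al.}~\cite{Zhou} treated the anisotropic attraction of $nD_{5/2}$ states by numerical Hartree-Fock-Bogoliubov (HFB) calculations and first-order perturbation theory. For $k_F\Rb\gtrsim3$ they found FS multipoles $l=2,4,6$, and a gap containing $p$, $f$, and $h$ waves with azimuthal number $m=0$. That study gives no law for the shape at large $k_F\Rb$, and it does not compare the $m=0$ state with other azimuthal channels.

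In this work, we address both questions analytically. We obtain all multipoles of the FS and show that, for $k_F\Rb\gg1$, they sum to a local geometric law that remains valid at finite coupling. We also derive operator inequalities that order the pairing channels at all densities. They show that the $m=0$ channel is never the strongest, and that the weak-coupling ground state is chiral. All proofs are given in the Supplementary Material (\textbf{SM}).

\textit{Anisotropic Rydberg-dressed interaction.}
We use the potential of Ref.~\cite{Zhou}, $V(\rr)=-Uw(\rr)$ with $U>0$ and
\begin{equation}\label{eq:w}
w(\rr)=\frac{c(u)}{c(u)+(r/\Rb)^6},\qquad c(u)=1-au+bu^2 .
\end{equation}
Here $u=\cos^2\theta$, and $c$ is the van der Waals coefficient divided by its equatorial value. The soft-core radius in the direction $\e$ is $R(\e)=\Rb\,c^{1/6}$. For $^6$Li in $|nD_{5/2},5/2\rangle$, the coefficients of Ref.~\cite{Zhou} give $a=0.868$ and $b=0.0414$. Our results hold whenever
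\begin{equation}\label{eq:class}
a>0,\qquad 0\le b\le a/20,\qquad c(1)>0 ,
\end{equation}
which includes this case. We write $y=k_F\Rb$, set $\hbar=1$, and denote the Fourier transform of $w$ by $\tilde w$.

\textit{Modelling the dressed gas.}
As in Ref.~\cite{Zhou}, we consider homogeneous HFB states of spin-polarized fermions with density $\rho=k_F^3/6\pi^2$. Such a state has an even occupation $n_\kk$ and an odd pair amplitude $\alpha_\kk$, with $|\alpha_\kk|^2\le n_\kk(1-n_\kk)$. Let $\gamma(\rr)$ and $\alpha(\rr)$ be their real-space forms. Without the constant Hartree term, the energy density is
\begin{equation}\label{eq:E}
\mathcal E=\int_\kk\varepsilon_k n_\kk+\frac U2\int d^3r\,w\left(|\gamma|^2-|\alpha|^2\right),
\end{equation}
where $\int_\kk=\int d^3k/(2\pi)^3$ and $\varepsilon_k=E_Fk^2/k_F^2$. Because $w>0$, the exchange term is strictly convex. The unpaired, or Hartree-Fock (HF), minimizer is thus unique and axially symmetric. We describe the FS by the projection coefficients
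\begin{equation}
\lambda_l=\frac1\rho\int_\kk n_\kk Y_{l0}(\theta_k),\qquad l=2,4,6,\dots
\end{equation}

\textit{Multipolar FS deformation.}
At fixed $y$ and small $U$, the HFB ground state has
\begin{equation}\label{eq:lambda}
\lambda_l=\frac{U}{8\pi E_F}\int d\Omega\;Y_{l0}(\e)\,\Phi_l\big(k_FR(\e)\big)+O(U^2),
\end{equation}
where
\begin{equation}\label{eq:Phi}
\Phi_l(s)=\sum_{j=0,\pm1}(1+\zeta_j)e^{-\zeta_j}\,i_l(\zeta_j),\quad \zeta_j=se^{i\pi j/3}.
\end{equation}
The modified spherical Bessel functions $i_l$ are elementary. Equation~(\ref{eq:lambda}) is the first-order theory of Ref.~\cite{Zhou} with its oscillatory radial integral carried out exactly. At small $s$ one has $\Phi_2\simeq2s^5/45$, which recovers the fifth-power scaling found there. At large $s$,
\begin{equation}\label{eq:Philarge}
\Phi_l(s)=\frac32-\frac{(l-1)(l+2)}{2s}+O(s^{-3}).
\end{equation}
The constant drops out of Eq.~(\ref{eq:lambda}). All multipoles then carry the same power of $y$, with weights that grow with $l$.

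\textit{Capillary law at large $k_F\Rb$.}
The factor $(l-1)(l+2)$ is an eigenvalue of $-(\nabla_\Omega^2+2)$, where $\nabla^2_\Omega$ is the Laplacian on the unit sphere. The multipoles therefore sum to a local expression for the displacement of the FS,
\begin{equation}\label{eq:cap}
\frac{\delta k(\e)}{k_F}=\frac{g}{2y^2}\,(\nabla_\Omega^2+2)\frac{\Rb}{R(\e)}+\text{const}.
\end{equation}
The constant conserves the density, and the coupling is $g=U\Rb/3v_F$ with $v_F=2E_F/k_F$.

Our first main result is that Eq.~(\ref{eq:cap}) does not require weak coupling. \emph{For every fixed $g<1$ and $y\to\infty$, the self-consistent HF ground state has}
\begin{equation}\label{eq:caplambda}
\lambda_l=-\frac{3g\,(l-1)(l+2)}{8\pi y^2}\int d\Omega\;Y_{l0}\frac{\Rb}{R}+O(y^{-3}).
\end{equation}
There are no corrections in $g$ at leading order, although the Fermi velocity is renormalized to $v_F(1-gR/\Rb)$. The reason is that the exchange potential moves along with the FS. At $g=1$ the velocity vanishes on the equator.

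Equation~(\ref{eq:cap}) is Herring's equilibrium condition~\cite{Herring} for a droplet in momentum space, with a negative surface tension $-U/[6(2\pi)^3R(\e)]$ at normal $\e$. The emergence of an anisotropic tension from a convolution energy is known from threshold dynamics~\cite{Elsey}, and the exchange energy was likened to the area of the FS in Ref.~\cite{Parra}. Here the tension is explicit and the error of the self-consistent solution is controlled.

For $^6$Li, $c$ has two real roots larger than $1$, so $\Rb/R=c^{-1/6}$ has positive Taylor coefficients in $u$. Since $\int u^jY_{l0}\,d\Omega$ is positive for $2j\ge l$ and zero otherwise, \emph{every} coefficient in Eq.~(\ref{eq:caplambda}) is strictly negative. The hierarchy does not end at $l=6$. The FS is widest in the plane of strongest attraction, as for dipoles~\cite{Biswas}, and the equatorial radius of the profile~(\ref{eq:cap}) exceeds the polar one by $1.83\,gk_F/y^2$.

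\textit{Cooper pairing channels.}
Pairing on the Fermi sphere is governed by the operator
\begin{equation}\label{eq:A}
(\mathcal Af)(\e)=\frac{k_F^3}{(2\pi)^3}\int d\Omega'\,\tilde w\big(k_F(\e-\e')\big)f(\e'),
\end{equation}
acting on odd functions. It mixes partial waves $l$ but conserves $m$. Let $g_m=g_{-m}$ be the largest eigenvalue of $(U/2E_F)\mathcal A$ in channel $m$. For even $m$ the gap is odd in $k_z$ and has a line node on the equator. The state of Ref.~\cite{Zhou} belongs to the polar channel $m=0$.

Our second main result is that, \emph{for every $y>0$,}
\begin{equation}\label{eq:order1}
g_{m+1}>g_m\qquad(m=0,2,4,\dots).
\end{equation}
\emph{The strongest channel therefore always has odd $m$.} It is natural that the equatorial attraction disfavors an equatorial node. However, $\tilde w$ changes sign, so the usual node-counting argument does not apply. Nor is there a general rule, since suitable radial potentials favor any prescribed angular momentum~\cite{FrankLemm}. We instead prove an operator inequality: the replacement $Y_{lm}\to Y_{l,m+1}$ increases $\int w|\alpha|^2d^3r$ for every nonzero pair amplitude with even $m\geq0$.

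A second inequality applies when $w$ decreases with the distance from the $z$ axis, that is, when $4a-5b\le3$. In that case
\begin{equation}\label{eq:order2}
g_m>g_{m+2}\qquad(m=0,1,2,\dots),
\end{equation}
and the strongest channel is $|m|=1$ at all densities. The $^6$Li potential narrowly misses this condition. A separate estimate shows that $|m|=1$ is the strongest channel of $^6$Li for all $y\le10$, which includes the states $n=25$, $35$, and $55$ displayed in Ref.~\cite{Zhou}.

These inequalities also apply at strong coupling. For an isotropic dispersion $\xi_k$, the normal state at temperature $T$ is unstable to pairing when $2\xi_k\coth(\xi_k/2T)-Uw$ has a negative eigenvalue~\cite{HHSS}. The replacement $Y_{lm}\to Y_{l,m+1}$ leaves the first term unchanged. Hence, if the exchange deformation of the dispersion is neglected, the polar channel is not the first to become unstable at any $U$.

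The number of partial waves in the pair also grows without bound. For $y\to\infty$, the leading eigenfunction of $\mathcal A$ satisfies
\begin{equation}\label{eq:L2}
\langle l(l+1)\rangle\ge Cy,\qquad C>0 .
\end{equation}
The $f$ and $h$ waves are thus the beginning of a sequence that extends at least to $l\sim\sqrt{k_F\Rb}$.

\textit{Chiral ground state.}
We now return to the full functional~(\ref{eq:E}), including exchange. Let $\mathcal C_m$ be the largest energy gain relative to the HF state that can be achieved with $\alpha$ in channel $m$. At fixed $y$ and $U\to0$,
\begin{equation}\label{eq:cond}
\mathcal C_m=\rho E_F\exp\left[-2/g_m+O(1)\right].
\end{equation}
The unrestricted gain has the same form with $g_{\max}=\max_mg_m$. By Eq.~(\ref{eq:order1}), a polar state recovers only an exponentially small fraction of it. In a ground state, the channels with $g_m<g_{\max}$ carry a fraction $O(U)$ of the pairing energy.

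One might still expect a real combination of $\pm m$, such as a $p_x$ state. A convexity argument, adapted from the two-dimensional one of Cheng \textit{et al.}~\cite{Cheng}, shows that a ground state with real $\alpha_\kk$ would have to be polar. We conclude that, \emph{for every $k_F\Rb$ and sufficiently small $U$, every HFB ground state breaks time-reversal symmetry.}

When $g_{\max}$ belongs to a single pair of eigenfunctions $f(\theta)e^{\pm im\phi}$, the standard Anderson-Morel criterion~\cite{AM} selects one of the two. For $|m|=1$ this is a $p_x\pm ip_y$ state with admixtures of higher $Y_{l,\pm1}$. Symmetry then enforces Weyl points at the poles in place of the equatorial line node.

\textit{Discussion and outlook.}
The capillary law can be inverted. Its proof works for any smooth, even $R(\e)$ with maximum $\Rb$, and $(l-1)(l+2)$ never vanishes for even $l$. Any smooth, even deformation profile can therefore be produced, up to its amplitude, by shaping the soft core.

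Our results have the following limits. At finite $g$, the capillary law is proved for the unpaired state. The zero-temperature pairing result is proved for small $U$, and we have not established it at the value $U\approx0.75E_F$ used in Ref.~\cite{Zhou}. For $^6$Li with $y>10$ we have shown that $m$ is odd, but not that $|m|=1$. Finally, all statements concern homogeneous mean-field states. The Hartree term lowers the chemical potential by $U\langle(k_FR)^3\rangle/9$, where the brackets denote an angular average. At large $y$ the compressibility is therefore positive only for $U/E_F\lesssim6/\langle(k_FR)^3\rangle$. This makes weak coupling the physically relevant regime of the uniform gas. The effect of induced interactions near this stability boundary remains to be studied.

\onecolumngrid
\clearpage
\begin{center}\textbf{\large Supplementary material}\end{center}
\setcounter{equation}{0}
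\renewcommand{\theequation}{S\arabic{equation}}

We derive here the statements of the main text. The letters $C$ and $C'$ denote positive constants that may change from line to line. An occupation $n$ generates the exchange field $\sigma(\kk)=\int_\qq\tilde w(\kk-\qq)n_\qq$ and the dispersion $\xi_\kk=\varepsilon_k+U\sigma(\kk)-\mu$. For any other state $(n',\alpha)$ of the same density, Eq.~(\ref{eq:E}) gives the exact identity
\begin{equation}\label{S:id}
\mathcal E[n',\alpha]-\mathcal E[n,0]=\int_\kk\xi_\kk(n'_\kk-n_\kk)+\frac U2\int w|\gamma'-\gamma|^2-\frac U2\int w|\alpha|^2 .
\end{equation}

\section{The projection coefficients at weak coupling}\label{S:proj}
Since $|\gamma|\le\rho$ and $\int(1+r^2)w\,d^3r<\infty$, the field $\sigma$ and its first two derivatives are bounded independently of $U$. For small $U$ the HF minimizer is therefore $\Theta(-\xi_\kk)$, with a smooth FS within $O(U)$ of the Fermi sphere. Its exchange field differs by $O(U)$ from the field $\sigma_0$ of the free Fermi sea. Solving $\xi=0$ gives $\delta k/k_F=-U\sigma_0(k_F\e)/2E_F+\text{const}+O(U^2)$, and hence
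\begin{equation}\label{S:first}
\lambda_l=-\frac{3U}{8\pi E_F}\int d\Omega\,Y_{l0}\,\sigma_0(k_F\e)+O(U^2).
\end{equation}
Section~\ref{S:gs} shows that pairing changes $\lambda_l$ by an exponentially small amount.

The free density matrix is $\gamma_0=k_F^3j_1(x)/2\pi^2x$ with $x=k_Fr$. Expanding the plane wave in $\sigma_0=\int w\gamma_0e^{-i\kk\cdot\rr}d^3r$ gives, for even $l$,
\begin{equation}
\int d\Omega\,Y_{l0}\,\sigma_0=\frac{2i^l}{\pi}\int d\Omega\,Y_{l0}(\e)\,I_l\big(k_FR(\e)\big),\qquad
I_l(s)=\int_0^\infty\frac{x\,j_1(x)j_l(x)}{1+(x/s)^6}\,dx .
\end{equation}
The integrand is even, so we extend the integral to the real line and replace $j_1$ by $h_1^{(1)}(x)=-e^{ix}(x+i)/x^2$. For $l\ge2$ this only adds an odd, regular term. We close the contour in the upper half plane. The factor $[1+(x/s)^6]^{-1}$ has poles there at $x=i\zeta_j$, with residues $-x/6$. Using $j_l(i\zeta)=i^li_l(\zeta)$, we find $I_l=-(\pi/6)i^l\Phi_l$. Together with Eq.~(\ref{S:first}), this proves Eq.~(\ref{eq:lambda}).

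The limit~(\ref{eq:Philarge}) follows from
\begin{equation}\label{S:il}
i_l(\zeta)=\frac{e^{\zeta}p_l(-\zeta)-(-1)^le^{-\zeta}p_l(\zeta)}{2\zeta},\qquad
p_l(\zeta)=\sum_{k=0}^l\frac{(l+k)!}{k!\,(l-k)!\,(2\zeta)^k},
\end{equation}
and $\sum_j\zeta_j^{\,p}=s^p[1+2\cos(p\pi/3)]$, which vanishes for $p=\pm2,\pm4$.

\section{The capillary law}\label{S:cap}
We set $\Rb=1$, so that $k_F=y$ and $U=3gv_F$. The strategy is to show that the surface~(\ref{eq:cap}) is almost self-consistent, and then to use convexity.

\subsection{Exchange field near the trial surface}
Away from the origin $w$ is smooth, and near it $w=1-r^6/c+\dots$. All derivatives of $w$ and $\rr w$ up to order eight are integrable, so
\begin{equation}\label{S:decay}
|\tilde w(\qq)|+|\nabla\tilde w(\qq)|\le C(1+q)^{-8}.
\end{equation}
Define $H=(\nabla_\Omega^2+2)R^{-1}$, with angular average $\bar H$. Let $n^{\rm tr}$ be the indicator function of the region
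\begin{equation}
k<K(\e)=y+\frac{g}{2y}\,[H(\e)-\bar H]+K_0 ,
\end{equation}
where the constant $K_0=O(y^{-3})$ fixes the density. Take $\kk=[K(\e)+\kappa]\e$ with $\kappa$ bounded, and split $\qq$ into components along and across $\e$. For $q<y/4$, the point $\kk+\qq$ is occupied exactly when $q_\parallel<Z(\qq_\perp)-\kappa$, where
\begin{equation}
Z=-\frac{q_\perp^2}{2y}+O\!\left(\frac{q_\perp}{y^2}+\frac{q_\perp^2+q_\perp^4}{y^3}\right).
\end{equation}
By Eq.~(\ref{S:decay}), the region $q>y/4$ contributes $O(y^{-5})$ to $\sigma$ and to its gradient. The half space $q_\parallel<0$ contributes $w(0)/2=1/2$ to $\sigma$, because $\tilde w$ is even. At $\kappa=0$ we expand to first order in $Z$. The remainder is bounded by $C\int d^2q_\perp Z^2(1+q_\perp)^{-8}=O(y^{-2})$, so
\begin{equation}
\sigma=\frac12-\frac{1}{2y}\int\frac{d^2q_\perp}{(2\pi)^3}\,q_\perp^2\,\tilde w(\qq_\perp,0)+O(y^{-2})
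=\frac12+\frac1{4\pi y}\int_{-\infty}^\infty dr\,(\nabla_\perp^2w)(r\e)+O(y^{-2}).
\end{equation}
On the line $r\e$ we have $\nabla_\perp^2=(2/r)\partial_r+\nabla_\Omega^2/r^2$. Moreover,
\begin{equation}
\int_0^\infty\frac{\partial_rw}{r}\,dr=\int_0^\infty\frac{w-1}{r^2}\,dr=-\frac{\pi}{3R(\e)} .
\end{equation}
Thus $\sigma=1/2-H/6y+O(y^{-2})$ on the trial surface. In $\xi/v_F=(k^2-y^2)/2y+3g\sigma-\mu/v_F$, the two terms containing $H(\e)$ cancel. For a suitable $\mu$ we obtain $\xi/v_F=O(y^{-2})$ at $\kappa=0$.

Applying the same half-space approximation to $\partial_\kappa\sigma$ gives
\begin{equation}\label{S:slope}
\partial_\kappa\sigma=-\frac1{2\pi}\int_{-\infty}^\infty w(r\e)\cos(\kappa r)\,dr+O(y^{-1})\ \ge\ -\frac{R(\e)}3-O(y^{-1}).
\end{equation}
At $\kappa=0$ this yields the Fermi velocity $v_F(1-gR)$. For bounded $\kappa$ it gives $\partial_\kappa\xi/v_F\ge1-g-O(y^{-1})$. For large $|\kappa|$ the kinetic term dominates, since $|\sigma|\le\int_\qq|\tilde w|$ and $|k^2-y^2|/2y\ge|k-y|/2$. Hence, for large $y$ and all $\kk$,
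\begin{equation}\label{S:coerc}
\mathrm{sgn}(\kappa)\,\frac{\xi_\kk}{v_F}\ \ge\ \frac{1-g}{4}\,|\kappa|-\frac{C}{y^2}.
\end{equation}

\subsection{Comparison with the minimizer}
Let $n^*$ be the HF minimizer. Its energy does not exceed that of $n^{\rm tr}$, so Eq.~(\ref{S:id}) implies $\int_\kk\xi\,(n^*-n^{\rm tr})\le0$. The difference $n^*-n^{\rm tr}$ has the sign of $\kappa$. By Eq.~(\ref{S:coerc}),
\begin{equation}
\int d^3k\left(\frac{1-g}4|\kappa|-\frac C{y^2}\right)|n^*-n^{\rm tr}|\le0 .
\end{equation}
The bracket is at least $C/y^2$ outside the shell $|\kappa|\le8C/[(1-g)y^2]$, and at least $-C/y^2$ inside it. The integral of $|n^*-n^{\rm tr}|$ outside the shell is therefore no larger than the integral inside. The shell has volume $O(1)$, so $\int d^3k\,|n^*-n^{\rm tr}|=O(1)$, whereas the Fermi sea has volume $4\pi y^3/3$. The coefficients $\lambda_l$ of $n^*$ and $n^{\rm tr}$ thus differ by $O(y^{-3})$, which proves Eq.~(\ref{eq:caplambda}).

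The difference of radii quoted for $^6$Li follows from $H(\pi/2)=2+a/3=2.29$ and $H(0)=\frac23c^{-7/6}(3c+c')|_{u=1}=-1.37$.

\section{Ordering of the pairing channels}\label{S:order}
The operator $\mathcal A$ is compact and positive, with quadratic form
\begin{equation}\label{S:form}
\langle f,\mathcal Af\rangle=\frac{k_F^3}{(2\pi)^3}\int d^3r\,w(\rr)\Big|\int d\Omega\,f(\e)e^{ik_F\e\cdot\rr}\Big|^2 .
\end{equation}
Each $g_m$ is attained by an eigenfunction, and so is $g_{\max}$.

\subsection{From even $m$ to $m+1$}
For even $m\ge0$, the channels $m$ and $m+1$ contain the same partial waves, $l=m+1+2i$ with $i=0,1,\dots$. We identify the two channels through $Y_{lm}\to Y_{l,m+1}$. Let $X$ and $X'$ be the matrices of $\cos^2\theta$ in channels $m$ and $m+1$, and let $D=X-X'$. We will show that $c(X')>c(X)$. The matrices are real and bounded, so it suffices to prove the estimates below for real vectors $f$ with finitely many components. We write
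\begin{equation}
f_l=(-1)^i\sqrt{2l+1}\,\eta_i,\qquad\eta_{-1}=0,\qquad M=2m+1,\qquad \nu_i=M+4i,\qquad S_i=\sum_{k=0}^i\nu_k=(i+1)(M+2i),
\end{equation}
and define $\|\eta\|^2=\sum_{i\ge0}(\eta_i-\eta_{i-1})^2/\nu_i$. The Hardy-Copson inequality~\cite{Copson} states that, for any positive weights $\nu_i$ with partial sums $S_i$,
\begin{equation}\label{S:hardy}
\sum_i\frac{\nu_i\eta_i^2}{S_i^2}\le4\|\eta\|^2 .
\end{equation}

\emph{Positivity of $D$.} Let $t_l=\sqrt{l^2-m^2}$. The recurrence relation for $\cos\theta\,Y_{lm}$ gives
\begin{equation}
\langle f,Xf\rangle=\sum_{i\ge0}\frac{(t_{j+1}\eta_i-t_j\eta_{i-1})^2}{\nu_i},\qquad j=m+2i .
\end{equation}
The same formula holds for $X'$ with $t_l'=\sqrt{l^2-(m+1)^2}$, and its $i=0$ term vanishes. For $i\geq1$, put $P=2i(M+2i)$. Then $t_l^2-t_l'^2=M$, $t_jt_{j+1}=\sqrt{P(P+M-1)}$, and $t'_jt'_{j+1}=\sqrt{P(P-M-1)}$. Subtracting the two forms gives
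\begin{equation}\label{S:D}
\frac{\langle f,Df\rangle}{M}=\|\eta\|^2-\sum_{i\ge1}\frac{2\epsilon_i}{\nu_i}\eta_i\eta_{i-1},\qquad
1+\epsilon_i=\frac{2}{\sqrt{1-\frac{1-\tau}{4i^2}+\frac{\tau}{2i}}+\sqrt{1-\frac{1-\tau}{4i^2}-\frac{\tau}{2i}}},
\end{equation}
where $\tau=M/(M+2i)$. The denominator is concave in $\tau$ and at most $2$. Thus $\epsilon_i$ is nonnegative and convex on $0\le\tau\le1$.

With $z=1/4i^2$, the denominator equals $2(1-z)^{1/2}$ at $\tau=0$. At $\tau=1$ it equals $(2+2\sqrt{1-z})^{1/2}\ge2(1-z)^{1/8}$. We use $(1-z)^{-p}-1\le pz/(1-z)$ for $0<p<1$ and interpolate linearly in $\tau$. This gives
\begin{equation}
\epsilon_i\le\frac{4-3\tau}{8(4i^2-1)}=\frac{M+8i}{8(M+2i)(4i^2-1)} .
\end{equation}
Since $M+2i-2\le\nu_{i-1}$, it follows that
\begin{equation}
\kappa_i\equiv\frac{8\epsilon_iS_iS_{i-1}}{\nu_i^{3/2}\nu_{i-1}^{1/2}}\le\frac{i(i+1)}{4i^2-1}\left[\frac{(M+8i)^2(M+2i-2)}{(M+4i)^3}\right]^{1/2}.
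\end{equation}
We bound the bracket by the inequality of arithmetic and geometric means. For $i=1$ we have $(M+8)^2\,2M\le\frac{64}{27}(M+4)^3$, so $\kappa_1\le\frac23(32/27)^{1/2}<\frac34$. For $i\ge2$ the numerator is at most $(M+6i)^3$, so $\kappa_i\le\frac25(3/2)^{3/2}<\frac34$.

Put $h_i=\sqrt{\nu_i}|\eta_i|/S_i$. The sum in Eq.~(\ref{S:D}) has modulus at most $\frac14\sum\kappa_ih_ih_{i-1}\le\frac3{16}\sum h_i^2$. Equation~(\ref{S:hardy}) then yields
\begin{equation}\label{S:two}
\tfrac14M\|\eta\|^2\le\langle f,Df\rangle\le\tfrac74M\|\eta\|^2 .
\end{equation}

\emph{The $\cos^4\theta$ term.} In the variables $\eta$, the recurrence relation gives
\begin{equation}
(X\eta)_i=A_i(\eta_i-\eta_{i-1})-B_i(\eta_{i+1}-\eta_i)+d_i\eta_i ,
\end{equation}
where, with $l=m+1+2i$,
\begin{equation}
A_i=\frac{t_lt_{l-1}}{4l^2-1}\le\frac14,\qquad B_i=\frac{t_{l+1}t_{l+2}}{(2l+1)(2l+3)}\le\frac25,\qquad
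d_i=\frac1{2l+1}\left[\frac{t_l}{t_l+t_{l-1}}-\frac{t_{l+1}}{t_{l+1}+t_{l+2}}\right].
\end{equation}
We have $\nu_{i+1}\le5\nu_i$ and $|d_i|S_i/\nu_i\le(i+1)/(2l+1)\le1/3$. Because $\nu_i$ increases, the triangle inequality and Eq.~(\ref{S:hardy}) give
\begin{equation}
\|X\eta\|\le2\Big[\sum_i\frac{(X\eta)_i^2}{\nu_i}\Big]^{1/2}\le2\left(\frac14+\frac2{\sqrt5}+\frac23\right)\|\eta\|\le3.63\,\|\eta\| .
\end{equation}
The Cauchy-Schwarz inequality for the positive form $D$, combined with Eq.~(\ref{S:two}), gives $|\langle Xf,Df\rangle|\le3.63\sqrt7\,\langle f,Df\rangle$. Therefore $X^2-X'^2=XD+DX-D^2\le19.3\,D$. Under the conditions~(\ref{eq:class}),
\begin{equation}\label{S:c}
c(X')-c(X)=aD-b(X^2-X'^2)\ge(a-19.3\,b)\,D>0 .
\end{equation}

\emph{The full potential.} Multiplication by $\cos^2\theta$ leaves each channel invariant. On a sphere of radius $r$, the potential therefore acts in channel $m$ as
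\begin{equation}
w=1-(r/\Rb)^6\left[c(X)+(r/\Rb)^6\right]^{-1},
\end{equation}
and likewise in channel $m+1$ with $X'$. Inversion reverses the order of positive operators. By Eq.~(\ref{S:c}), the replacement $Y_{lm}\to Y_{l,m+1}$ strictly increases the angular integral of $w|\alpha|^2$ at every $r>0$ where $\alpha\neq0$. The replacement preserves $l$, so it commutes with the Fourier transform and with any isotropic kinetic energy. Applied to the leading eigenfunction in Eq.~(\ref{S:form}), it proves Eq.~(\ref{eq:order1}).

\subsection{From $m+2$ to $m$}
For $m\ge0$ we compare the amplitudes $F(k_\perp,k_z)e^{i(m+2)\phi}$ and $F(k_\perp,k_z)e^{im\phi}$. They have the same parity and the same modulus. Define
\begin{equation}
G(r_\perp,z)=\int dk_z\,dk_\perp\,F\,e^{ik_zz}J_{m+1}(k_\perp r_\perp).
\end{equation}
By the Bessel recurrence relations, their real-space profiles are, up to phases and a common factor,
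\begin{equation}
\psi_{m+2}=\frac{m+1}{r_\perp}G-\partial_{r_\perp}G,\qquad\psi_m=\frac{m+1}{r_\perp}G+\partial_{r_\perp}G .
\end{equation}
Thus $r_\perp(|\psi_m|^2-|\psi_{m+2}|^2)=2(m+1)\,\partial_{r_\perp}|G|^2$. For an amplitude on the Fermi sphere, $G$ is bounded and vanishes on the axis. Integration by parts gives
\begin{equation}
\int r_\perp dr_\perp dz\,w\left(|\psi_m|^2-|\psi_{m+2}|^2\right)=2(m+1)\int dr_\perp dz\,(-\partial_{r_\perp}w)\,|G|^2 .
\end{equation}
By Eq.~(\ref{eq:w}), $-\partial_{r_\perp}w$ has the sign of $3c+uc'=3-4au+5bu^2$. This is positive for $0\le u<1$ when $4a-5b\le3$, which proves Eq.~(\ref{eq:order2}).

\subsection{The $^6$Li potential for $y\le10$}
Let $F_l(y)=(2/\pi)\int_0^\infty x^2j_l^2(x)[1+(x/y)^6]^{-1}dx$ be the eigenvalues of $\mathcal A$ for the isotropic potential $c=1$. That potential satisfies Eq.~(\ref{eq:order2}), so $F_3>F_5>\dots$. It also dominates $w$ pointwise, so $g_m\le(U/2E_F)F_3(y)$ for all odd $m\ge3$.

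The trial function $Y_{11}$ gives $g_1\ge(U/2E_F)T(y)$, where $T=\langle F_1(yc^{1/6})\rangle$ and the average has weight $|Y_{11}|^2$. In view of Eq.~(\ref{eq:order1}), it remains to show that $T>F_3$.

For odd $l$, the contour integration of Sec.~\ref{S:proj} with $s=y$ gives $F_l=\frac16\sum_j\zeta_j[p_l(\zeta_j)p_l(-\zeta_j)+e^{-2\zeta_j}p_l(\zeta_j)^2]$. Hence
\begin{equation}\label{S:F}
F_1\ge\frac y3-\frac1{3y}-e_1(y),\qquad F_3\le\frac y3-\frac2y-\frac{15}{2y^3}-\frac{75}{y^5}+e_3(y),\qquad
e_l(y)=\frac y6\,p_l(y)^2\left(2e^{-y}+e^{-2y}\right).
\end{equation}
The functions $e_l$ decrease for $y\ge1$. We also bound $[1+(x/y)^6]^{-1}$ by $(y/x)^6$ and by $(y/x)^3/2$. The Weber-Schafheitlin integrals~\cite{Watson} $\int_0^\infty J_{7/2}^2x^{-5}dx=2/3465$ and $\int_0^\infty J_{7/2}^2x^{-2}dx=1/12\pi$ then give $F_3\le2y^6/3465$ and $F_3\le y^3/24\pi$. Finally, $w$ is at least $c$ times the isotropic potential, and $\langle c\rangle=1-a/5+3b/35>0.82$. So $T\ge0.82F_1(y)$. We distinguish three ranges.

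(i) Let $3\le y\le4.2$. Here $e_1<0.091$, so $T\ge0.82[(y-1/y)/3-0.091]$. This concave bound exceeds the convex function $y^3/24\pi$ at both end points ($0.65>0.36$ and $1.00>0.99$), and hence in between.

(ii) Let $y\le3$. Since $F_1/y^6$ decreases, $T\ge0.65(y/3)^6$, whereas $F_3\le0.43(y/3)^6$.

(iii) Let $4.2\le y\le10$. Put $v=1-c$, so that $0\le v\le0.827$ and $c^{1/6}\ge0.746$. In this range $(1-v)^{1/6}\ge1-v/6-0.17v^2$. Also $\langle v\rangle<0.171$ and $\langle v^2\rangle\le3a^2/35<0.065$, so $\langle c^{1/6}\rangle>0.96$. Equation~(\ref{S:F}) gives $y(T-F_3)\ge\mathcal P(y)-\mathcal Q(y)$, where
\begin{equation}
\mathcal P=1.55+\frac{7.5}{y^2}+\frac{75}{y^4}-\frac{y^2}{75},\qquad\mathcal Q=y\,[e_1(0.746y)+e_3(y)] .
\end{equation}
Both functions decrease, and direct substitution gives
\begin{equation}
\mathcal Q(4.2)<1.42<1.47<\mathcal P(5.5),\qquad\mathcal Q(5.5)<0.50<0.57<\mathcal P(9),\qquad\mathcal Q(9)<0.05<0.29<\mathcal P(10).
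\end{equation}
Thus $T>F_3$ for all $y\le10$.

\subsection{Growth of the number of partial waves}
We set $\Rb=1$ and take $f$ normalized. The kernel of $\mathcal A$ is real and symmetric, so
\begin{equation}
\langle f,\mathcal Af\rangle=\int d\Omega\,(\mathcal A1)|f|^2-\frac12\iint d\Omega\,d\Omega'\,\mathcal A(\e,\e')\,|f(\e)-f(\e')|^2 .
\end{equation}
As in Eq.~(\ref{S:slope}), $\mathcal A1=yR/3+O(1)$. We bound $|\mathcal A|$ by the rotation-invariant kernel $Cy^3(1+y|\e-\e'|)^{-8}$ and use $1-P_l(t)\le l(l+1)(1-t)/2$. The second term is then $O(\Lambda/y)$, where $\Lambda=\langle l(l+1)\rangle$.

The trial function $\sin\theta\,e^{i\phi}e^{-yu}$ has $\langle u\rangle=O(1/y)$ and $\Lambda=O(y)$, so the largest eigenvalue is at least $y/3-C$. Since $R\le1-(a-b)u/6$, the leading eigenfunction obeys $y\langle u\rangle\le C(1+\Lambda/y)$. Either $\Lambda>y$, or $\langle u\rangle\le2C/y$. In the second case, we integrate the identity $\frac12\nabla_\Omega^2u=1-3u$ against $|f|^2$ by parts. This gives $1-3\langle u\rangle\le2\sqrt{\langle u\rangle\Lambda}$, and Eq.~(\ref{eq:L2}) follows.

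\section{The HFB ground state at weak coupling}\label{S:gs}
We fix $y$ and use units $k_F=E_F=1$. Let $n^*$ be the HF minimizer and $\xi$ its dispersion. With this reference state, the first term in Eq.~(\ref{S:id}) is $\int_\kk|\xi||n-n^*|$. We write $\Delta\mathcal E$ for the energy relative to HF, $W=\frac U2\int w|\alpha|^2$ for the pairing energy, and $L=\ln(1/\delta)$ for a small parameter $\delta>0$. The lower bound below adapts the Birman-Schwinger analysis of Ref.~\cite{FHNS} to include exchange.

\subsection{Condensation energy}
\emph{Lower bound on the energy.} We have $|\alpha|^2\le n(1-n)\le\min(|n-n^*|,1/4)$. With $\xi_\delta=\max(|\xi|,\delta)$, dropping the positive exchange term in Eq.~(\ref{S:id}) gives
\begin{equation}\label{S:low}
\Delta\mathcal E\ge\int_\kk\xi_\delta|\alpha|^2-W-C\delta^2 .
\end{equation}
In each channel, $W\le\|\mathcal B\|\int_\kk\xi_\delta|\alpha|^2$, where $\mathcal B=\frac U2w^{1/2}\xi_\delta^{-1}w^{1/2}$ is restricted to that channel. The momenta with $|\xi|>1/2$ contribute $O(U)$ to $\mathcal B$. The others contribute $\frac U2\int_{-1/2}^{1/2}dt\,\Gamma_t/\max(|t|,\delta)$, where $\Gamma_t$ has the kernel
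\begin{equation}
\sqrt{w(\rr)w(\rr')}\int_{\xi=t}\frac{dS}{(2\pi)^3|\nabla\xi|}\,e^{i\kk\cdot(\rr-\rr')} .
\end{equation}
Let $\Gamma$ be the same operator for the free Fermi sphere. By Eq.~(\ref{S:form}), $U\Gamma$ has the same nonzero eigenvalues as $(U/2E_F)\mathcal A$. Since $\int(1+r^2)w<\infty$, we have $\Gamma_t-\Gamma=O(U+|t|)$ in Hilbert-Schmidt norm. Hence, uniformly in $m$,
\begin{equation}\label{S:B}
\|\mathcal B\|\le(g_m+CU^2)L+CU\qquad\text{in channel }m .
\end{equation}
Because $g_m\propto U$, the choice $L=1/g_m-C'$ with large $C'$ makes $\|\mathcal B\|\le1$. Equation~(\ref{S:low}) then gives $\mathcal C_m\le Ce^{-2/g_m}$. The same argument with $g_{\max}$ bounds the unrestricted gain.

\emph{Trial state.} Let $f$ be the leading eigenfunction in channel $m$, scaled so that $|f|\le1/4$. Set $\alpha_\kk=\delta f(\kk/k)/|\xi_\kk|$ for $\delta<|\xi|<1/2$, and $\alpha_\kk=0$ elsewhere. Choose
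\begin{equation}
|n-n^*|=\tfrac12\Big(1-\sqrt{1-4|\alpha|^2}\Big)\le|\alpha|^2+2|\alpha|^4 .
\end{equation}
The resulting change of density is smaller than the number of states on either side of the FS in the shell $|\xi|<\delta$. It can be compensated there at a cost $O(\delta^2)$. The exchange term in Eq.~(\ref{S:id}) is $O(U\delta^2)$, since $\int_\kk|n-n^*|=O(\delta)$. Integrating over the level sets of $\xi$ gives, for $UL=O(1)$,
\begin{equation}
\Delta\mathcal E=\frac{2k_F^2\,\delta^2}{(2\pi)^3v_F}\int d\Omega\,|f|^2\,\left[L-g_mL^2+O(1)\right].
\end{equation}
For $L=1/g_m+C'$ with large $C'$ and small $U$, the bracket is below $-1$. This completes the proof of Eq.~(\ref{eq:cond}).

\subsection{Properties of the ground state}
Put $\delta_0=e^{-1/g_{\max}}$. A ground state has $\Delta\mathcal E\le-C'\delta_0^2$, and both terms containing $\alpha$ in Eq.~(\ref{S:low}) split into sums over channels.

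First take $\delta$ to be a large fixed multiple of $\delta_0$. Then $\|\mathcal B\|\le1$ in all channels. By compactness of $\mathcal A$, $\|\mathcal B\|$ stays below $1$ by a fixed margin in all channels with $g_m<g_{\max}$. Their total pairing energy is therefore at most $C\delta_0^2$.

Next take $\delta$ to be a small fixed multiple of $\delta_0$. Then $\|\mathcal B\|\le1+CU$, and Eq.~(\ref{S:low}) gives $W\ge C'\delta_0^2/U$. The subleading channels thus carry a fraction $O(U)$ of $W$.

Finally, $\Delta\mathcal E\le0$ implies $\int_\kk|\xi||n-n^*|\le2W-\int_\kk|\xi||n-n^*|$. The right side is exponentially small in $1/U$, by the lower bound above with $W$ doubled. Hence $\int_\kk|n-n^*|$ is exponentially small, as used in Sec.~\ref{S:proj}.

\subsection{Breaking of time-reversal symmetry}
Suppose that a ground state $(n,\alpha)$ is invariant under time reversal, so that $\alpha_\kk$ is real after a global phase change. Let $(n',\alpha')$ be this state rotated by any angle about the $z$ axis, and consider
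\begin{equation}
n''=\frac{n+n'}2,\qquad\alpha''=\frac{\alpha+i\alpha'}{\sqrt2}.
\end{equation}
This state is admissible, because $|\alpha''|^2=(\alpha^2+\alpha'^2)/2\le n''(1-n'')$ by concavity. Its kinetic energy is unchanged. So is its pairing energy, since $\tilde w$ is real and even and the cross terms cancel. Its exchange energy is lower by $\frac U8\int w|\gamma-\gamma'|^2$. Minimality forces $n'=n$, so the occupation and its dispersion $\xi$ are axially symmetric.

The stationarity conditions are $n=(1-\xi/E)/2$ and $\alpha=\Delta/2E$, where $E=\sqrt{\xi^2+\Delta^2}$. The gap $\Delta_\kk=U\int_\qq\tilde w(\kk-\qq)\alpha_\qq$ is real and continuous. On every circle about the axis with $\xi\ne0$, the value of $n$ fixes $|\Delta|$, and continuity then makes $\Delta$ constant on that circle. For small $U$ the set $\xi=0$ has measure zero. Hence $\alpha$ lies in the polar channel, and the energy gain is at most $\mathcal C_0$.

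Equations~(\ref{eq:order1}) and~(\ref{eq:cond}) give $\mathcal C_0<\mathcal C_1$ for small $U$, which contradicts minimality. No ground state is therefore invariant under time reversal.

\end{document}
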